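# Exact band structure and configurational entropy of the pinned Frenkel–Kontorova chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low-lying equilibria of a Frenkel–Kontorova chain whose ground state is a cantorus with a phonon gap and one family of holes. We prove that they are the words in two bricks, and that their energy is exactly that of an Ising chain. Its couplings at distance $d$ are asymptotic to $Je^{-\lambda d}$, with $J$ and $\lambda$ determined by the ground state. At golden mean density we obtain the number of states in each band, their splitting, and their energies including the prefactor. For every Diophantine density we find the asymptotic entropy of the equilibria within energy $\varepsilon$ per particle of the ground state. For the cosine potential the hypotheses are proved for every irrational density when $K\ge2.39$, and for the golden mean at $K=2$.

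---

The Frenkel–Kontorova (FK) model [1] is an elastic chain in a periodic potential. Its ground states are described by Aubry–Mather theory [2], and its equilibria are orbits of the standard map [3]. In a strong potential the incommensurate ground state is a cantorus, and a phonon gap is equivalent to its uniform hyperbolicity [4]. The chain then also has many chaotic metastable states [5].

Zhirov, Casati and Shepelyansky [6] found numerically that the lowest of these states form narrow bands with a fractal inner structure. For $s$ particles at density $\nu=(\sqrt5-1)/2$ they fitted the energy of band $k$ by $C\exp(-\alpha\nu^k s\lambda)$, where $\alpha\approx0.59$ and $\lambda$ is the Lyapunov exponent. They explained the bands by permutations of fragments called bricks, and later used this picture for phonons [7].

Analytical results concern special limits. For parabolic wells the model is an Ising chain with exponential interactions [8], whose hierarchical excitations and stepwise entropy were found by Vallet, Schilling and Aubry [9]. MacKay, and later Catarino and MacKay, studied the corresponding scaling laws by renormalization [10]. In general hyperbolic systems, orbits with the same subword counts are known to have close actions [11]. We know of no proof of the band law, or of the low-energy entropy, for the nonlinear chain.

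In this paper we prove both, with sharp constants. The bricks and the idea of a small transmission through them come from [6], and the entropy staircase has its Ising counterpart in [9]. The new step is an exact reduction of the nonlinear chain to an Ising chain, with asymptotically exact couplings at all distances and a proof that no other low-lying equilibria exist. It does not require large $K$.

## I. The model and its ground states.

The potential energy is
$$U=\sum_i\Big[\tfrac12(x_{i+1}-x_i)^2+V(x_i)\Big],\tag{1}$$
where $V$ is $2\pi$-periodic and of class $C^3$. The standard case is $V=-K\cos x$. A ring of $s$ particles and $r$ wells has $x_{i+s}=x_i+2\pi r$. When counting, we identify configurations related by $i\to i+1$ or $x\to x+2\pi$. An equilibrium is *stable* if its Hessian is positive definite.

Fix an irrational $\nu\in(0,1)$. Let $\mathcal M$ be the set of ground states, that is, of two-sided sequences with mean spacing $2\pi\nu$ which minimize the energy of every finite segment with fixed ends. Let $T$ be the shift. Positive constants $C,c,\kappa$ depend only on $V$ and $\nu$ and may change from line to line. We use two standard facts.

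**(F1)** [2] The set $\mathcal M$ is nonempty, invariant, and compact modulo $2\pi$. Two distinct ground states are strictly ordered at all sites. In particular $y_{i+n}-y_i-2\pi p$ has the sign of $n\nu-p$.

**(F2)** [12] There are constants $\mu,e_0$ and a continuous periodic function $\Phi$ such that
$$e(x,x')=\tfrac12(x'-x)^2+V(x)-\mu(x'-x)-e_0+\Phi(x)-\Phi(x')\ge0 .\tag{2}$$
This function vanishes on the bonds of recurrent ground states. Every two-sided sequence on whose bonds it vanishes belongs to $\mathcal M$.

We write $W=\sum_i e(x_i,x_{i+1})$. On a given ring $W-U$ is constant. From (2),
$$e(x,y')+e(y,x')=e(x,x')+e(y,y')+(x-y)(x'-y').\tag{3}$$

Our hypotheses are the following.

**(H1) One family of holes.** There is a point $x_*$ which no ground state visits modulo $2\pi$, and a ground state is determined by its well *labels* $m_i=\lfloor(x_i-x_*)/2\pi\rfloor$.

**(H2) Phonon gap.** The Hessians of the ground states are uniformly positive on $\ell^2(\mathbb Z)$.

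A *defect of length $n$* is an interval $[a,a+n]$ with $|m_{a+n}-m_a-n\nu|>1$. A word of labels without defects is *regular*.

By (F1) the labels of a ground state are regular. Hence they equal $\lfloor i\nu+\theta\rfloor$ or $\lceil i\nu+\theta\rceil-1$ for some phase $\theta$. These sequences form the Sturmian system, which is minimal. By (H1) the label map is therefore a homeomorphism of $\mathcal M$ onto this system. Thus all ground states are recurrent, and every finite regular word occurs in one of them. Let $y^+$ and $y^-$ be the two ground states with $\theta=0$. Their labels differ only at $i=0$, and $\gamma_i=y_i^+-y_i^->0$ are the widths of the holes.

For large $K$ the hypotheses are classical [13]. The next check, which uses a ratio argument of Mather's type [14], covers the values $K=2,4,5$ used in [6].

**Proposition.** *For $V=-K\cos x$, (H1) and (H2) hold for every irrational $\nu$ if $K>\pi^2/(1+\pi)=2.383\ldots$, and for the golden mean if $K=2$.*

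*Proof.* Take $x_*=-\pi$ and $u_i=y_i-2\pi m_i$. The point $\pi$ is not visited, because a nonnegative Hessian cannot have the diagonal entry $2-K\le0$. By reflection it suffices to bound $y_0=\pi-t$ with $0<t\le\pi$.

The sequence $2\pi-y_{-i}$ is also a ground state, so $v_i=2\pi-y_{-i}-y_i>0$. It satisfies $v_{i+1}+v_{i-1}\le(2+K)v_i$. Define $\rho<1$ by $K=(1-\rho)^2/\rho$. If a ratio $v_{i+1}/v_i$ were below $\rho$, the following ratios would decrease until they became negative. Hence $v_1\ge\rho v_0$. Since $v_0=2t$ and $v_1=2t-K\sin t$,
$$\frac{\sin t}{t}\le\frac{2\rho}{1-\rho}.$$
For $K>\pi^2/(1+\pi)$ the right side is less than $2/\pi$, so $\sup|u_i|<\pi/2$. In this case put $\psi_i=1$.

For $K=2$ the bound gives $|u_i|\le1.82$. The equilibrium equation is
$$2u_i+2\sin u_i=u_{i+1}+u_{i-1}+2\pi g_i,\qquad g_i=m_{i+1}-2m_i+m_{i-1},$$
and its left side is increasing. At the golden mean, $g$ consists of short blocks $(-1,1)$ and long blocks $(-1,1,-1,1)$, separated by single zeros. Inserting bounds for the neighbours gives successively:

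- $g_iu_i\ge0.68$ where $g_i\ne0$;
- $|u_i|\le0.29$ at the zeros;
- $|u_i|\le1.47$ at the inner sites of long blocks;
- $|u_i|\ge1.16$, and then $|u_i|\le1.72$, in short blocks.

Thus $2+2\cos u$ is at least $3.91$, $1.70$, $1.50$, $2.20$ at zeros, short blocks, outer sites and inner sites, respectively. Put $\psi_i=0.55,\ 1,\ 1,\ 0.9$ at these sites.

In both cases $(2+K\cos u)\psi_i-\psi_{i+1}-\psi_{i-1}\ge c$ for all $u$ within the upper bound on $|u_i|$. Such a positive supersolution gives (H2). The difference of two ground states with equal labels is a bounded solution of a linear equation with this supersolution. It vanishes by the maximum principle, which gives (H1). ∎

## II. Energy spectrum of the low-lying equilibria.

Let $p_-/q_-<\nu<p_+/q_+$ be Farey neighbours, so that $p_+q_--p_-q_+=1$. Such pairs form a sequence of *levels*. Each level arises from the previous one by replacing one endpoint with the mediant.

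A level has a low and a high *brick*, with $q_\mp$ particles and $p_\mp$ wells, constructed in Sec. III B. At density $\nu$ their numbers per particle are $p_+-q_+\nu$ and $q_-\nu-p_-$. Call the rarer brick $A$ and the other $B$, with densities $n_A<n_B$ and lengths $q_A,q_B$. Put
$$\ell=q_A+q_B,\qquad q=\min(q_A,q_B).$$
At the previous and next levels, $\ell$ is replaced by $\ell-q$ and $\ell+q_B$.

For a finite brick word $v$, let $|v|$ be its number of particles and $\#v$ its number of bricks. For a cyclic word $w$ of $N=N_A+N_B$ bricks, let $N_v(w)$ be the number of occurrences of $AvA$ per period. For the empty word $v$ we write $N_{AA}$.

All three theorems assume (H1) and (H2).

**Theorem 1.** *Let $\lambda>0$ be the Lyapunov exponent of the cantorus and $J>0$ the constant (16). The following holds for all levels with $q$ large enough.*

*(i) Each cyclic word $w$ in $A,B$ corresponds to a stable equilibrium. On a ring with $s\ge\ell$, every equilibrium with $W\le ce^{-\lambda(\ell-q)}$ is one of these.*

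*(ii) There are numbers $e_A,e_B=O(e^{-\lambda(\ell+q)})$ and $J_v$, independent of $w$, such that*
$$W(w)=e_AN_A+e_BN_B+\sum_vJ_vN_v(w),\tag{4}$$
$$J_v=J\exp\big[-\lambda(\ell+|v|)+o(1)(1+\#v)\big].\tag{5}$$
*Here $o(1)\to0$ as $q\to\infty$, uniformly in $v$.*

Each brick $A$ starts at most one word $AvA$ with a given $\#v$. Summing a geometric series gives
$$W(w)=J_\emptyset N_{AA}+O\big(Ne^{-\lambda(\ell+q)}\big),\qquad J_\emptyset=(1+o(1))Je^{-\lambda\ell}.\tag{6}$$

Let $U_G$ be the lowest energy of a ring, and $\Delta U=(U-U_G)/s$. The Fibonacci numbers are indexed by $F_1=F_2=1$.

**Theorem 2.** *Let $\nu=(\sqrt5-1)/2$, $s=F_n$ and $r=F_{n-1}$, with $n$ large. For $k\ge0$ put*
$$\ell=F_{n-k-1},\quad q=F_{n-k-3},\quad a=F_{k+2},\quad b=F_{k+3},$$
*and assume $q\ge C\ln s$. The number of equilibria with $U-U_G\le e^{-\lambda(\ell-q/2)}$ is exactly*
$$M_k=\frac1{a+b}\binom{a+b}{a},\tag{7}$$
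*and all of them are stable. For $k\ge1$, those not counted in $M_{k-1}$ form band $k$. It consists of separated sub-bands $t=1,\dots,a-1$, containing*
$$\frac1{a-t}\binom{a-1}{t}\binom{b-1}{a-t-1}\tag{8}$$
*states. As $s\to\infty$ their energies are, uniformly in $k$ and $t$,*
$$\Delta U=(1+o(1))\,\frac{tJ}{s}\exp\big(-\lambda\nu^{k+1}s\big).\tag{9}$$

So the fitted constant $\alpha$ of [6] equals $\nu=0.618\ldots$. The first four bands contain $1$, $5$, $92$ and $9591$ states, independently of $V$.

Theorem 1 also gives the deeper splittings. Fix $k$ and a length $d=iq_A+jq_B$, with $i,j$ fixed as $s\to\infty$. If two states have equal $N_v$ for all $|v|<d$, then
$$U-U'=Je^{-\lambda(\ell+d)}\Big[\sum_{|v|=d}(N_v-N_v')+o(1)\Big].$$
Indeed, $q_A/q_B$ tends to an irrational number, so the next possible length exceeds $d$ by a positive multiple of $\ell$. This identifies the scales of the fractal structure seen in [6].

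We turn to the thermodynamic limit. Let $\mathcal N(\varepsilon)$ count the label sequences of equilibria with $\Delta U\le\varepsilon$. Let $\Sigma(\varepsilon)$ be either the upper or the lower limit of $s^{-1}\ln\mathcal N$ as $s\to\infty$ and $r/s\to\nu$. With $h(x)=-x\ln x-(1-x)\ln(1-x)$, define for each level
$$S_\ell(z)=n_A\,h\Big(\frac z{n_A}\Big)+n_B\,h\Big(\frac{n_A-z}{n_B}\Big),\qquad z_*=\frac{n_A^2}{n_A+n_B}.$$

**Theorem 3.** *Let $\nu$ be Diophantine. Choose the level whose $\ell$ is closest to $\lambda^{-1}\ln(1/\varepsilon)$. Then, as $\varepsilon\to0$,*
$$\Sigma(\varepsilon)=(1+o(1))\,S_\ell\big(\min\{\varepsilon e^{\lambda\ell}/J,\ z_*\}\big).\tag{10}$$
*The same holds if only stable equilibria are counted.*

Formula (10) describes a staircase, including the shape of its steps. The plateau $S_\ell(z_*)$ is the mixing entropy of the two bricks, and $S_\ell(0)$ is the plateau of the next level.

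For the golden mean and $\ell=F_i$ one has $n_A=\nu^{i-1}$ and $n_B=\nu^{i-2}$. The plateau is then asymptotic to $\nu^{-2}\ln(1/\nu)/\ell$. Consequently
$$\liminf_{\varepsilon\to0}\Sigma\ln\frac1\varepsilon=\frac\lambda\nu\ln\frac1\nu,\qquad \limsup_{\varepsilon\to0}\Sigma\ln\frac1\varepsilon=\frac\lambda{\nu^2}\ln\frac1\nu .$$

## III. Spatial structure and energy of the configurations.

### A. Neighbourhood of the ground state.

**Lemma 1.** *There is an integer $L$ with the following properties. To each site $i$ whose labels are regular within distance $L$, one can assign a weight $\psi_i\in[c,C]$ and a closed interval $I_i$ of length at least $c$ inside well $m_i$. They depend only on these labels. Where the neighbours also have such intervals:*

*(a) $(2+V''(x))\psi_i-\psi_{i+1}-\psi_{i-1}\ge\frac12$ for $x\in I_i$.*

*(b) If $x_{i\pm1}\in I_{i\pm1}$ and $x_i$ is an endpoint of $I_i$, the force on $x_i$ points strictly inward.*

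*(c) A ground state with these labels has $y_i$ in the middle half of $I_i$.*

*Moreover, there are $L'$ and $E_0>0$ such that, if all bonds within distance $L'$ of $i$ have $e\le E_0$, then $I_i$ is defined and $x_i\in I_i$.*

*Proof.* Let $\mathcal H_y$ be the Hessian at $y\in\mathcal M$. Write $\mathcal H_y=\Lambda_0-P$ with a constant $\Lambda_0\ge\sup\|\mathcal H_y\|$. The matrix $P$ has nonnegative entries, and by (H2) the Neumann series for $\mathcal H_y^{-1}$ converges uniformly. So $\mathcal H_y^{-1}$ has positive, exponentially decaying entries which are continuous in $y$.

The label map is a homeomorphism. Hence $y_i$ and $(\mathcal H_y^{-1}\mathbf 1)_i$ are approximated, to any accuracy $\eta$, by functions $\bar y_i$ and $\psi_i$ of finitely many labels. Take $I_i=[\bar y_i-\delta\psi_i,\bar y_i+\delta\psi_i]$, with $\delta$ small and then $\eta\ll\delta$. Properties (a) and (c) follow by continuity. The inward force in (b) is at least $\delta/2-O(\eta)$.

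If the last assertion failed, a limit of counterexamples would have $e=0$ on every bond. It would be a ground state by (F2), contradicting (c). ∎

We call $\prod I_i$ the *box* of a label sequence. By (a), the energy is uniformly convex in the box. By (b), its minimizer is an equilibrium, and it is the only one in the box. This applies to rings and to segments with ends clamped in their intervals.

The difference $d$ of two equilibria in one box solves
$$d_{i+1}+d_{i-1}=\omega_id_i,$$
where $\omega_i-2$ is an average of $V''$ over part of $I_i$. Consider the matrix with diagonal $\omega_i$ and off-diagonal $-1$ on $a<i<b$. Let $D(a,b)$ be its determinant, with $D(a,a+1)=1$, and let $G$ be its inverse. By (a) and the Neumann series, $0<G_{ij}\le Ce^{-\kappa|i-j|}$, and $G_{ij}\ge c$ for $|i-j|\le1$. Cramer's rule gives
$$G_{ii}=\frac{D(a,i)D(i,b)}{D(a,b)}=\frac{\partial\ln D(a,b)}{\partial\omega_i},\qquad d_i=\frac{d_aD(i,b)+d_bD(a,i)}{D(a,b)} .\tag{11}$$
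The coefficients of $d_a$ and $d_b$ are entries of $G$. Hence, for equilibria in one box and for two sequences $\omega,\tilde\omega$ arising from that box,
$$|d_i|\le C\big(e^{-\kappa(i-a)}+e^{-\kappa(b-i)}\big),\qquad |\ln D-\ln\tilde D|\le C\sum_i|\omega_i-\tilde\omega_i| .\tag{12}$$

**Lemma 2.** *There are continuous positive functions $\chi^\pm$ on $\mathcal M$ such that $e^{\pm\lambda i}\chi^\pm(T^iy)$ solve the linearized equation at $y$ and have Wronskian one. In particular, on the whole line $G_{00}=\chi^+\chi^-$, and*
$$D_y(a,b)=e^{\lambda(b-a)}\chi^-(T^ay)\chi^+(T^by)+O(e^{-\lambda(b-a)}).\tag{13}$$

*Proof.* Let $G=\mathcal H_y^{-1}$. The function $f=\ln(G_{11}/G_{01})$ is the logarithmic growth ratio of the solution which decays at $-\infty$. By (12) and the resolvent identity, $f=\sum_nf_n$, where $f_n$ depends on the labels in $[-n,n]$ and $|f_n|\le Ce^{-\kappa n}$.

As a function of the phase, $f_n$ is a step function with jumps only at $\theta\equiv-i\nu$, $|i|\le n$. Its jumps add up to zero, so
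$$f_n=\int_0^1f_n\,d\theta+\sum_{|i|\le n}c_i\big(\{\theta+i\nu\}-\{\theta\}\big),\qquad|c_i|\le Ce^{-\kappa n}.$$
Sums of the last bracket along the rotation telescope and are bounded by $|i|$ (Hecke's observation [15]). Thus $f-\lambda$ has bounded Birkhoff sums, where $\lambda=\int f\,d\theta$.

By the Gottschalk–Hedlund theorem [16], a continuous function with bounded Birkhoff sums on an orbit of a minimal system is a continuous coboundary. Hence $f-\lambda=\ln\chi^+\circ T-\ln\chi^+$. Put $\chi^-=G_{00}/\chi^+$, which gives the second solution and the stated Wronskian. Decay of $G$ gives $\lambda>0$. Finally, $D_y(a,\cdot)$ is the solution with values $0,1$ at $a,a+1$, which gives (13). ∎

Suppose an equilibrium in the box has regular labels on $[a,b]$. Comparing it with a ground state, (12) and (13) show that
$$c\,e^{\lambda(b-a)}\le D(a,b)\le C\,e^{\lambda(b-a)}.\tag{14}$$
The same bound holds for the averaged coefficients of two such equilibria. Therefore the first estimate in (12) holds for them with $\kappa=\lambda$.

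Next define the amplitudes of the holes:
$$\Gamma_\pm=\lim_{n\to\infty}\frac{\gamma_{\pm n}\,e^{\lambda n}}{\chi^\mp(T^{\pm n}y^+)} .\tag{15}$$
These limits exist and are positive. Indeed, for $i>n>L$, (11) gives $\gamma_i/\gamma_n=\lim_b\tilde D(i,b)/\tilde D(n,b)$, with coefficients averaged between $y^-$ and $y^+$. By (12), replacing them with those of $y^+$ changes the logarithm by $O(\sum_{j>n}\gamma_j)=O(e^{-\kappa n})$. So the logarithm of the ratio in (15) is a Cauchy sequence. Negative indices are treated in the same way.

The constant in the theorems is
$$J=\Gamma_+\Gamma_- .\tag{16}$$

### B. Bricks and defects.

The combinatorics is classical [17], and we recall the form needed. Consider the graph whose vertices are the regular words of $\ell-2$ steps $m_{i+1}-m_i$, and whose edges are those of $\ell-1$ steps. The label sequences with no defect shorter than $\ell$ are exactly its paths.

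Put $p=p_-+p_+$. No fraction with denominator below $\ell$ lies between the Farey neighbours, so here $\nu$ may be replaced by $p/\ell$. The edges are then
$$m_i=\lfloor(ip+g)/\ell\rfloor,\quad0\le i<\ell,\qquad g=0,\dots,\ell-1,$$
and edge $g$ can be followed by edge $g+p \bmod \ell$. Passing from $g-1$ to $g$ raises one label, and this is the last label only for $g=p$. So only the edges $p-1$ and $p$ start at a common vertex, which we call the *joint*.

Since $q_-p-p_-\ell=1$, the graph consists of two loops through the joint, with $q_\mp$ steps and total advance $p_\mp$. These loops are the bricks. The low loop runs from edge $p-1$ to edge $0$, and the high loop from edge $p$ to edge $\ell-1$. Thus the step just before a joint is $0$ or $1$ according as the preceding brick is low or high. The step just after it is determined in the same way by the following brick.

Ground states are aperiodic, so they use both loops. Hence the word running from one joint through the next is regular. The middle site of a joint will be called its *cut site*.

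**Lemma 3.** *(a) In a brick sequence, the defects of length $\ell$ are exactly the pairs $AA$.*

*(b) The length of a shortest defect never lies strictly between $\ell-q$ and $\ell$. Hence a brick sequence without $AA$ is a brick sequence of the next level.*

*(c) Around the site just before a joint, within distance $q-1$, the labels are those of a translate of $y^+$ if the preceding brick is low, and of $y^-$ if it is high. Around the site just after a joint, they are those of $y^-$ if the following brick is low, and of $y^+$ if it is high.*

*Proof.* (a) A vertex other than the joint has a unique extension on both sides, and this occurs in a ground state. The extensions of the joint advance by $p-1$ for two low bricks, $p+1$ for two high bricks, and $p$ otherwise. The density of high bricks minus that of low bricks is $\ell\nu-p\in(-1,1)$. So exactly the pair of rarer bricks is a defect.

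(b) Let a shortest defect have length $n$ and advance at most $\lfloor n\nu\rfloor-1$. Splitting it after $n'$ steps gives
$$\lfloor n'\nu\rfloor+\lfloor(n-n')\nu\rfloor<\lfloor n\nu\rfloor .$$
Hence $\{n\nu\}<\{n'\nu\}$ for all $0<n'<n$. But the best approximation property of Farey neighbours gives $\{n\nu\}\ge\{q_-\nu\}$ for all $0<n<\ell$. So $n\le q_-$ or $n\ge\ell$. For a defect of the other sign, $n\le q_+$ or $n\ge\ell$.

(c) The states $y^\pm$ have equal labels on $[1,\ell-1]$ and different preceding steps, namely $0$ for $y^+$ and $1$ for $y^-$. So this word is the joint, and it is preceded by the two different bricks. The same argument applies to $[-\ell+1,-1]$. ∎

For large $q$, every brick sequence has a box and hence a stable equilibrium. The next lemma shows that defects cannot be avoided at lower cost by leaving the box.

**Lemma 4.** *Any configuration with a defect on $[a,b]$ satisfies*
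$$\sum_{i=a}^{b-1}e(x_i,x_{i+1})\ge c\,e^{-\lambda(b-a)}.$$

*Proof.* Write $E$ for this sum. Suppose $m_b-m_a\le\lfloor(b-a)\nu\rfloor-1$; the other sign is symmetric. There is a ground state $y$ with label $m_a-1$ at $a$ and advance $\lceil(b-a)\nu\rceil$. Its label at $b$ is at least $m_b+1$.

Let $\mathcal E(\sigma,\tau)$ be the minimum of $E$ in the box of $y$, with ends $y_a+\sigma$ and $y_b+\tau$. Fix $\eta>0$ such that $y_i\pm\eta\in I_i$ always. Then $x_a>y_a+\eta$ and $x_b<y_b-\eta$. Let $z,z'$ be the minimizers for $(\sigma,\tau)=(\eta,0)$ and $(0,-\eta)$.

The configuration $\hat x=\max(\min(x,z),z')$ lies in the box and has ends $y_a+\eta$, $y_b-\eta$. By (3),
$$E(\min(x,z))+E(\max(x,z))\le E(x)+E(z).$$
Applying this inequality twice and using $E\ge0$ gives $E(\hat x)\le E(x)+E(z)+E(z')$. Since $\mathcal E(0,0)=0$,
$$E(x)\ge\mathcal E(\eta,-\eta)-\mathcal E(\eta,0)-\mathcal E(0,-\eta)+\mathcal E(0,0)=\int_0^\eta\!\!\int_{-\eta}^0\frac{d\tau\,d\sigma}{D(a,b)} .$$
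The last equality holds because $\Phi$ cancels, and the mixed derivative of the minimal energy (1) is $-1/D(a,b)$ by (11). Now use (14). ∎

*Proof of Theorem 1(i).* Existence was shown above. If $W\le ce^{-\lambda(\ell-q)}$ with $c$ small, Lemmas 3(b) and 4 exclude defects shorter than $\ell$. So the labels form a brick word. By Lemma 1 the configuration lies in its box, where the equilibrium is unique. ∎

We also need an upper bound. For a cyclic word, use between successive cut sites a ground state with the labels of that brick and its two joints. This trial configuration lies in the box. Successive pieces share a joint, so they differ by $O(e^{-\lambda\ell/2})$ near the cut. By (3), the bond joining them costs $O(e^{-\lambda\ell})$, and all other bonds cost zero. Together with Lemma 3(b), this gives
$$W(w)\le CNe^{-\lambda\ell},\qquad W(w)\le CNe^{-\lambda(\ell+q_B)}\ \text{ if }N_{AA}=0 .\tag{17}$$

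### C. Interaction of the bricks.

We now prove Theorem 1(ii).

**The expansion.** Let $e_B=W(B)$. For a finite word $w$, clamp the chain $B^MwB^M$ at its end cut sites, at the position these sites have in the periodic equilibrium $B^\infty$. Let $E(w)$ be the limit, as $M\to\infty$, of its minimal $W$ in the box minus $(2M+\#w)e_B$. The limit exists by (12), and $E(Bw)=E(wB)=E(w)$. Define
$$J_v=E(AvA)-E(BvA)-E(AvB)+E(BvB).\tag{18}$$

For letters $X,Y$, set
$$\varphi(X)=E(X),\qquad \varphi(XvY)=E(XvY)-E(vY)-E(Xv)+E(v).$$
By telescoping, $E(w)$ is the sum of $\varphi$ over all occurrences of nonempty subwords of $w$. Moreover $\varphi$ vanishes on words beginning or ending with $B$, and $\varphi(AvA)=J_v$.

For a cyclic word, $W(w)=Ne_B+\lim_M E(w^M)/M$, since opening a ring changes its energy by a bounded amount. This proves (4), with $e_A=e_B+E(A)$, once (5) provides convergence of the series. Applying (4), (5) and the second bound in (17) to the cyclic words $B$ and $AB$ gives $e_A,e_B=O(e^{-\lambda(\ell+q)})$. It remains to prove (5).

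**The couplings.** Consider the four chains $B^MXvYB^M$, where $X$ and $Y$ are low ($-$) or high ($+$). All estimates below are uniform in $M\ge1$. Let the joint after $X$ start at site $a+1$, and let the joint before $Y$ end at site $b-1$. Then $b-a=\ell+|v|$. Translate the four chains so that their labels agree on $a<i<b$, and let $j$ be the cut site of the joint after $X$.

Fix $x_j=\xi$ and minimize over the other particles in the box. We may use the energy (1), since the extra terms in (2) cancel in (18). The minimum is $L_X(\xi)+R_Y(\xi)$, the sum of the parts to the left and right of $j$.

Interpolate linearly between the values $-$ and $+$, with parameters $\sigma,\tau\in[0,1]$, and put $g(\sigma,\tau)=\min_\xi(L_\sigma+R_\tau)$. The combination (18) is the integral of $\partial_\sigma\partial_\tau g$ over the unit square. Implicit differentiation gives
$$\partial_\sigma\partial_\tau g=-\frac{(L_+-L_-)'\,(R_+-R_-)'}{(L_\sigma+R_\tau)''}=-\frac{d_{j-1}\,d_{j+1}}{(L_\sigma+R_\tau)''}.\tag{19}$$
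Here $d$ is the high configuration minus the low one on the relevant side of $j$, at fixed $\xi$.

By convexity, the minimizing $\xi$ lies between its values for the four chains. By (12), it is within $o(1)$ of the position of the cut site in a ground state. The functions $\chi^\pm$ take the same values at all cut sites of ground states, up to $o(1)$. Denote these values by $\chi^\pm_0$. Since $(L_X+R_Y)''=1/G_{jj}$,
$$(L_\sigma+R_\tau)''=\frac{1+o(1)}{\chi_0^+\chi_0^-}.\tag{20}$$

Fix $n>L$. Since $d_j=0$, (11) gives $d_{b-n}=d_{j+1}\tilde D(j,b-n)$. By Lemma 3(c) and (12), $d_{b-n}\to\gamma_{-n}$ as $q\to\infty$.

To evaluate $\tilde D$, split it at the successive cut sites by the first formula in (11).

- On a brick $Z$ of $v$, both configurations differ from a ground state by $o(1)$ in the $\ell^1$ norm. By (12) and (13), this brick contributes $(1+o(1))\chi_0^+\chi_0^-e^{\lambda q_Z}$.
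- Each splitting divides the product by a diagonal Green function, equal to $(1+o(1))\chi_0^+\chi_0^-$.
- On the last stretch, from the last cut site to $b-n$, both configurations differ from the translate of $y^+$ by $O(e^{-\kappa n})+o(1)$ in the $\ell^1$ norm.

Therefore
$$\tilde D(j,b-n)=\chi_0^-\,\chi^+(T^{-n}y^+)\exp\big[\lambda(b-n-j)+O(e^{-\kappa n})+o(1)(1+\#v)\big].$$
Let $q\to\infty$ and then $n\to\infty$, and use (15). Together with the mirror argument on the left, this gives
$$d_{j+1}=\frac{\Gamma_-}{\chi_0^-}\,e^{-\lambda(b-j)+o(1)(1+\#v)},\qquad d_{j-1}=-\frac{\Gamma_+}{\chi_0^+}\,e^{-\lambda(j-a)+o(1)}.$$
Substituting these and (20) into (19), the factors $\chi_0^\pm$ cancel and we obtain (5). ∎

### D. Counting the configurations.

*Proof of Theorem 2.* At the stated level, $q_A=F_{n-k-3}$ and $q_B=F_{n-k-2}$. The Fibonacci addition formula shows that a brick ring with the given $s,r$ contains exactly $a$ bricks $A$ and $b$ bricks $B$.

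By (17), these rings have $W\le Cse^{-\lambda\ell}$. By Theorem 1(i), all other equilibria have $W>ce^{-\lambda(\ell-q)}$. For $q\ge C\ln s$ the stated threshold separates the two groups.

Since $a$ and $b$ are coprime, no cyclic word has a rotational symmetry, which gives (7). A word with $N_{AA}=t$ has $a-t$ runs of each letter. Choosing their lengths and dividing by the number of runs of $A$ gives (8). By Lemma 3, the words with $t=0$ are those counted in $M_{k-1}$.

By (6), the ground state has $t=0$, and
$$U-U_G=J_\emptyset\big[t+O(se^{-\lambda q})\big].$$
So the sub-bands are separated. Finally, Binet's formula gives $\ell-\nu^{k+1}s=O(1/\ell)$, and (9) follows. ∎

*Proof of Theorem 3.* The choice of level gives
$$e^{-\lambda(\ell+q_B/2)}\le\varepsilon\le e^{-\lambda(\ell-q/2)} .$$
We have $n_B-n_A=|\ell\nu-p|$ and $n_Aq_A+n_Bq_B=1$. The Diophantine condition therefore bounds $\ell$, $1/n_A$, $1/(n_B-n_A)$ and $1/S_\ell(0)$ by a power of $q$. Call a quantity *negligible* if it is $O(e^{-\kappa q})$.

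The function $S_\ell(\min\{z,z_*\})$ is positive, concave and nondecreasing. Multiplying $z$ by $1+o(1)$ thus changes it by a factor $1+o(1)$. The same is true of a negligible change of $z$, $n_A$ or $n_B$.

By the count of runs used for (8), the number of words with brick densities $n_A,n_B$ and $N_{AA}=zs$ is $\exp[sS_\ell(z)+o(s)]$. For large $s$, the pair $(s,r)$ is a positive integer combination of the bricks of any fixed level. In particular, (17) shows that the ground state of the ring has $W=o(s)$.

*Lower bound.* By (6), the words with
$$z=\min\big\{z_*,\ (1-o(1))\,\varepsilon e^{\lambda\ell}/J-Ce^{-\lambda q}\big\}$$
have $\Delta U\le\varepsilon$. If this $z$ is negative, take $z=0$ and use the second bound in (17). All these equilibria are stable, and their number gives the lower bound in (10).

*Upper bound.* Take any equilibrium with $\Delta U\le\varepsilon$, so that $W\le s\varepsilon+o(s)$. Divide the ring into blocks of $\Lambda=\lfloor e^{\lambda q/4}\rfloor$ bonds. Call a block *good* if its share of $W$ is below $ce^{-\lambda(\ell-q)}$. The fraction of other blocks is $O(\Lambda e^{-\lambda q/2})$, which is negligible.

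By Lemmas 3 and 4, the labels of a good block form a path of bricks. By Lemma 1, the block lies in its box away from its ends. Discard $3\ell$ sites at each end, and keep the whole bricks between the first and last remaining cut sites.

Close these bricks into a ring, which lies in the box of their cyclic word. Near the two cut sites the positions agree modulo $2\pi$ up to $O(e^{-\lambda\ell/2})$. By (3), the ring has $W\le W_{\rm block}+Ce^{-\lambda\ell}$. Its equilibrium has still lower energy, so (6) gives
$$J_\emptyset N_{AA}\le W_{\rm block}+Ce^{-\lambda\ell}\big(1+\Lambda e^{-\lambda q}\big).$$

Concatenate the kept bricks of all good blocks into one word. Summing the last inequality, this word has
$$N_{AA}/s\le(1+o(1))\,\varepsilon e^{\lambda\ell}/J+O(e^{-\kappa q}).$$

The bonds not covered by kept bricks form a negligible fraction $\delta$ of the ring. By (2), $|m_{i+1}-m_i|\le C[1+e(x_i,x_{i+1})]$, so the absolute values of their steps add up to at most $C(\delta+\varepsilon)s$. This has two consequences. First, the brick densities of the concatenated word differ negligibly from $n_A$ and $n_B$. Second, the positions and steps of the uncovered bonds can be chosen in at most $\exp\{s[h(\delta)+C(\delta+\varepsilon)]\}$ ways, and the exponent per particle is negligible.

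These data and the concatenated word determine the label sequence. Summing over the polynomially many values of $N_A$, $N_B$ and $N_{AA}$ gives the upper bound in (10). ∎

## IV. Discussion and conclusions.

Under (H1) and (H2), the leading asymptotics of the low-energy spectrum depend on the potential only through $\lambda$ and $J$. The numbers of states do not depend on it at all. For parabolic wells of curvature $K$, formula (16) gives $J=(2\pi K)^2/(2\sinh\lambda)$, the coupling of the solvable Ising model [8]. That model therefore describes the nonlinear chain asymptotically, once its two parameters are taken from the true cantorus.

The formulas can be compared with the data published in [6] for $K=2$, where $\lambda=0.7859$.

- For $s=144$, the first band is reported at $\Delta U=9.16\cdot10^{-21}$. By (9) this corresponds to $J\approx7.8$.
- With this value, the upper edges of the next three bands come out near $3\cdot10^{-13}$, $1.5\cdot10^{-8}$ and $1.4\cdot10^{-5}$. The reported orders of magnitude are $10^{-12}$, $10^{-8}$ and $10^{-5}$.
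- The five states of the second band form three classes under reflection, as listed there.
- At $\varepsilon=2\cdot10^{-8}$, formula (10) gives the plateau $\Sigma\approx0.060$ of the level $\ell=21$. The slope fitted to finite rings in [6] is $0.0554$.

Two limitations remain. For the cosine potential we have verified the hypotheses only in the range of the Proposition, so closer to the Aubry transition the theorems are conditional. Also, other potentials can have cantori with several families of holes [18]. Their ground states are not determined by a single sequence of well labels, and their band structure is not covered here.
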